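\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\begin{document}
\title{Distance-independent entanglement distribution in a noisy square grid network down to the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a square grid quantum network in which each link is heralded with probability $p$ and then holds a single Werner state of fidelity $F=1-\eps$. Kaur and Guha gave numerical evidence that the distance-independent rate of Greenberger-Horne-Zeilinger (GHZ) swapping is lost when $F<1$, and asked whether it can be recovered. We prove that it can be recovered for some $F<1$ exactly when $p$ exceeds the percolation threshold $1/2$. The repeaters only perform simultaneous GHZ swaps, each in one of two conjugate bases. For every $p>1/2$, the rate is within $O(\eps\log(1/\eps))$ of the noiseless min-cut capacity, uniformly in the positions of the users, and no protocol improves the order of this loss. Earlier fault-tolerant schemes in the plane need $p$ close to one and deliver one pair. We also prove that swaps in a single basis give an exponentially decaying rate, and that measurements which ignore the position of the receiver give rates with a bounded sum over all receivers. The exponent of the critical infidelity near $p=1/2$ remains open.
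\end{abstract}

\section{Introduction}
A quantum network supplies entanglement to distant users, who spend it on tasks such as key distribution and teleportation. Optical links are lossy and noisy, so long distances have to be bridged by quantum repeaters \cite{Briegel}. In a chain of repeaters of fixed size that all act at once, every link is a single point of failure, and the delivered entanglement decays exponentially with the length.

A two-dimensional network offers many routes between the same users \cite{Acin,Pant}. Patil \emph{et al.} \cite{Patil} let each repeater of a square grid perform a GHZ swap on its heralded links. With perfect links and swaps, the users become entangled whenever heralded links connect them. The rate is therefore bounded below, independently of the distance, for every $p>1/2$.

Kaur and Guha \cite{KG} replaced the perfect links by Werner states. Their simulations indicate that distance independence disappears for $F<1$, even with link-level distillation or with a restricted region of active repeaters. They asked whether a better arrangement of the swaps, with distillation across several sites, could restore it. Fault tolerance is known to give long-range entanglement in the plane when all errors are rare \cite{Perseguers08,Mazurek,HK}. This leaves out the setting of \cite{Patil,KG}, where almost half of the links may be missing, and it does not determine the rate.

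In this work, we show that the whole supercritical phase $p>1/2$ is stable against weak noise, and that the optimal rate is approached uniformly in the distance as $F\to1$. The hardware is that of \cite{KG}, with Hadamard gates allowed before a swap. We also prove the negative conclusion of \cite{KG}, and extend it to a large class of measurements.

\section{Overview}
\subsection{Routing protocols}
The nodes of the network are the points of $\Z^2$, and each node has one memory qubit per incident edge. In a round, each edge is heralded, or \emph{open}, independently with probability $p$. We write $\omega$ for the set of open edges. An open edge holds the Werner state
\begin{equation}
\rho_F=w\,\Phi+(1-w)\frac{I}{4},\qquad w=\frac{4F-1}{3},
\end{equation}
where $\Phi$ is the projector onto $(|00\rangle+|11\rangle)/\sqrt2$ and $F\ge1/2$. This is a Bell pair that suffers a Pauli error with probability $\eps=1-F$. The consumers Alice and Bob are at distinct nodes $A$ and $B$. Finitely many other nodes act as helpers, and they keep no quantum information between rounds. Local operations and classical communication (LOCC) are noiseless.

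A \emph{$Z$-swap} on $n\le4$ qubits is the measurement in the GHZ basis, that is, of the operators $Z_iZ_j$ and $X^{\otimes n}$. An \emph{$X$-swap} is the same measurement preceded by Hadamard gates, so it measures $X_iX_j$ and $Z^{\otimes n}$. For $n=2$, both are the Bell measurement. For $n=1$, the $Z$-swap is an $X$ measurement. In a \emph{swap protocol}, each helper divides its qubits into groups and swaps each group. The groups and bases may depend on $A$, $B$ and $\omega$, but not on measurement outcomes, so all swaps are simultaneous. The outcomes are sent to the consumers. The swaps in \cite{KG} are all $Z$-swaps.

As in \cite{KG}, the rate $R_{AB}$ of a protocol is the distillable entanglement of the consumers' state after one round, including their classical records. Let $R^*_{AB}(p,F)$ be the supremum of the rate over all LOCC protocols. Let $\lambda_{AB}(\omega)\le4$ be the largest number of edge-disjoint open paths from $A$ to $B$, and put
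\begin{equation}
C_{AB}(p)=\E\,\lambda_{AB}.
\end{equation}
This expected min-cut is the optimal rate for $F=1$. The critical fidelity is
\begin{equation}
F_c(p)=\inf\Big\{F:\ \inf_{A\ne B}R^*_{AB}(p,F)>0\Big\}.
\end{equation}
We write $h$ for the binary entropy in bits, $\|\cdot\|$ for the maximum norm, and $\Lambda_r=[-r,r]^2\cap\Z^2$. The letters $c$ and $K$ denote positive absolute constants that may change from line to line.

\subsection{Results}
\begin{theorem}\label{thm:main}
There are constants $K$ and $\kappa$ such that the following holds for all $p>1/2$, all $0<\eps\le1/4$ and all $A\neq B$. Put $\delta=K(p-\frac12)^{-\kappa}\eps$. There is a swap protocol that outputs $\nu(\omega)\le4$ qubit pairs such that, with probability at least $1-\delta$, we have $\nu\ge\lambda_{AB}$ and the pairs are in the state $\Phi^{\otimes\nu}$. If $\delta\le1/2$, its rate satisfies
\begin{equation}\label{eq:rate}
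R_{AB}\ \ge\ C_{AB}(p)-12\delta-h(\delta).
\end{equation}
The same statements hold, with $\delta\ln^2(1/\eps)$ in place of $\delta$, for a swap protocol in which each helper only learns the link outcomes within $k=K(p-\frac12)^{-\kappa}\ln(1/\eps)$ hops.
\end{theorem}

The probability is over $\omega$ and the Pauli errors. Neither $\delta$ nor $k$ depends on the distance.

\begin{corollary}\label{cor:phase}
For every fixed $p>1/2$,
\begin{equation}\label{eq:sharp}
C_{AB}(p)-R^*_{AB}(p,1-\eps)=\Theta\big(\eps\log(1/\eps)\big)\quad\text{as }\eps\to0,
\end{equation}
with constants independent of $A$ and $B$. Moreover,
\begin{equation}\label{eq:Fc}
c\,\big(p-\tfrac12\big)^{\kappa+4}\ \le\ 1-F_c(p)\ \le\ \frac{2p-1}{4p}.
\end{equation}
For $p\le1/2$, the optimal rate tends to zero with the distance for every $F$.
\end{corollary}

The contributions are arranged as follows:
\begin{itemize}
\item In Section~\ref{sec:protocol}, we give the protocol and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:phase}. The converse bounds are in Appendix~\ref{app:upper}.
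\item In Section~\ref{sec:distill}, we construct the multi-site distillation scheme that the protocol uses, together with a linear-time decoder.
\item In Section~\ref{sec:nogo} and Appendices~\ref{app:single} and~\ref{app:oblivious}, we show that distance independence is impossible with one swap basis, and also with helpers that ignore the position of Bob.
\end{itemize}

\section{Previous work}
Entanglement percolation with pure links was introduced in \cite{Acin}. For mixed links, Perseguers \emph{et al.} \cite{Perseguers08} corrected bit flips with parity checks around the faces of a square grid, and handled phase flips with a logarithmic number of qubits per node. They also outlined how fault-tolerant computation on a line could make the node size constant. Mazurek \emph{et al.} \cite{Mazurek} developed this argument, including the encoding and decoding steps. In three dimensions, cluster states give long-range entanglement at constant noise \cite{RBH}.

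The closest result is that of Harley and K\"onig \cite{HK}. They generate one Bell pair of constant fidelity at distance $d$, in one shot, on a grid of size $\Theta(d)\times\mathrm{poly}(\log d)$, under weak local stochastic Pauli noise in all operations. In these planar schemes the lattice is complete. A missing link has to be counted as a fault, so $1-p$ must lie below a small fault-tolerance threshold. Theorem~\ref{thm:main} reaches the optimal loss threshold and the min-cut rate, with one pair per link and with swaps as the only measurements. It occupies a region of width $O(d)$, wider than that of \cite{HK}.

We use several known ideas. Renormalizing a percolated resource into a regular lattice was proposed for noiseless cluster states in \cite{KRE,Browne}. Our recursion is a concatenated fault-tolerance scheme with local gates \cite{ABO,Gottesman}, and it alternates repetition codes as in Shor's code \cite{Shor}. The two swaps correspond to the spiders of the ZX calculus \cite{CD,Bombin}, and the two classical problems below are dual normal graphs \cite{Forney}. Taking unions of independent random sets, as in Lemma~\ref{lem:good}, is a standard device \cite{BT}. The proof of Theorem~\ref{thm:oblivious} is related to the conditioning and monogamy arguments of \cite{BH}.

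\section{Protocols and results}\label{sec:protocol}
\subsection{Detailed protocol}
The helpers follow a plan, called a \emph{layout}, which is drawn on an auxiliary copy of $\Z^2$. A layout consists of finitely many tiles and two hubs, joined by lattice edges called \emph{legs}. A \emph{tile} is a site of one of two kinds. A \emph{spider} has one to four legs and a colour, $Z$ or $X$. A \emph{crossing} has four legs. A spider with two legs is called a \emph{wire}. A \emph{hub} is a $3\times3$ square without tiles, with four numbered legs leaving the midpoints of its sides. Every leg joins two tiles, or a tile and a hub.

The protocol $\Pi_\ell$ has an integer scale $\ell\ge1$. Choose $\alpha,\beta\in\Z^2$ such that $\|A-30\ell\alpha\|\le15\ell$ and $\|B-30\ell\beta\|\le15\ell$. Suppose first that $\|\alpha-\beta\|\ge20$. We take the layout with hub centres $\alpha$ and $\beta$ from Proposition~\ref{prop:layout} below, and realize it in three steps.

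\emph{Step 1: removing crossings.} Replace each tile $v$ by a $5\times5$ cell centred at $5v$. A spider goes to the centre of its cell, and its legs are extended by straight wires. A crossing becomes the usual planar arrangement of three controlled-NOT gates, shown in Figure~\ref{fig:cross}. Every occupied site is now a spider.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8,zs/.style={circle,draw,fill=white,inner sep=1pt},xs/.style={circle,draw,fill=gray!40,inner sep=1pt}]
\draw (-0.6,2)--(4.8,2) (2,-0.5)--(2,2) (2,3)--(2,4.5) (1,2)--(1,3)--(3,3)--(3,2) (2,1)--(4,1)--(4,2);
\node[zs] at (1,2){$f_1$};\node[zs] at (2,1){$f_2$};\node[zs] at (3,2){$f_3$};
\node[xs] at (2,2){$g_1$};\node[xs] at (2,3){$g_2$};\node[xs] at (4,2){$g_3$};
\node[left] at (-0.6,2){$x_W$};\node[right] at (4.8,2){$x_E$};
\node[below] at (2,-0.5){$x_S$};\node[above] at (2,4.5){$x_N$};
\end{tikzpicture}
\caption{The cell of a crossing, in coordinates $\{0,\dots,4\}^2$. The $Z$-spiders $f_1,f_2,f_3$ are at $(1,2),(2,1),(3,2)$, and the $X$-spiders $g_1,g_2,g_3$ are at $(2,2),(2,3),(4,2)$. Spider $g_1$ is joined to $f_1,f_2,f_3$; $g_2$ to $f_1,f_3$ and the north leg; and $g_3$ to $f_2,f_3$ and the east leg. The west and south legs end at $f_1$ and $f_2$.}
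\label{fig:cross}
\end{figure}

\emph{Step 2: spiders.} Give each occupied site $u$ the annulus $6\ell u+(\Lambda_{2\ell}\setminus\Lambda_\ell)$ of the physical grid. Give a leg between occupied sites $u$ and $u+(1,0)$ the corridor $6\ell u+[\ell,5\ell]\times(-\ell,\ell)$, and give a vertical leg the rotated corridor. The annuli are disjoint, the corridors are disjoint, and a corridor meets only the annuli at its two ends.

By a fixed rule, choose an open circuit around the hole of each annulus and an open lengthwise path in each corridor. If there is none, the annulus or corridor \emph{fails}. We then use a fixed circuit or path, with maximally mixed states in the memories of its missing links. Trim each path to a segment that joins the two circuits and meets them only at its ends. Each node on the circuit of $u$ performs one swap, of the colour of $u$, on all its qubits that belong to the circuit or to a trimmed path. The interior nodes of trimmed paths perform Bell measurements.

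\emph{Step 3: consumers.} Shift the origin to $30\ell\alpha$, so that $A\in\Lambda_{15\ell}$. Alice's hub now covers the sites with $\|u\|\le7$, so Step 2 uses no node of $\Lambda_{45\ell}$. Take the four annuli $\Lambda_{(21+j)\ell}\setminus\Lambda_{(20+j)\ell}$, $0\le j\le3$. Take also the corridor $[20\ell,47\ell]\times(-\ell,\ell)$ and its three rotations, one for each leg of the hub. Choose circuits and paths as before. Stop the path for leg $i$ at the node $z_i$ where it first meets the circuit of the site on which that leg ends, and call it \emph{spoke} $i$. The spokes share no edge with the structure of Step 2.

The hub is \emph{intact} if none of these annuli and corridors fails. In that case, let $\nu_A$ be the largest number of edge-disjoint open paths from $A$ to the boundary of $\Lambda_{25\ell}$. Otherwise put $\nu_A=0$.

There are edge-disjoint open paths from $A$ to $z_1,\dots,z_{\nu_A}$ that use only $\Lambda_{25\ell}$ and the spokes. To see this, join each of these $\nu_A$ nodes to a new sink by one edge. A set of fewer than $\nu_A$ edges misses one of the paths from $A$ to the boundary, one of the four circuits, and one of the first $\nu_A$ spokes together with its sink edge. The circuit meets both the path and the spoke. So the set does not separate $A$ from the sink, and Menger's theorem gives the required paths.

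The helpers perform Bell measurements along these paths, and Alice's end of the path to $z_i$ is her $i$th qubit. Each node $z_i$ includes in its swap the qubit on the last edge of spoke $i$. If $i>\nu_A$, it first resets this qubit to the maximally mixed state. We then regard it as half of a perfect Bell pair, whose other half is a fictitious $i$th qubit of Alice.

Bob is connected in the same way. The consumers apply the Pauli correction described below and keep the first $\nu=\min(\nu_A,\nu_B)$ pairs. Every path between them crosses the boundaries of both boxes, so $\nu\ge\lambda_{AB}$ when both hubs are intact.

\emph{Nearby consumers.} If $\|\alpha-\beta\|<20$, then $\|A-B\|\le600\ell$. In this case $\Pi_\ell$ performs Bell measurements along a largest family of edge-disjoint open paths from $A$ to $B$ inside $A+\Lambda_{604\ell}$, and $\nu$ is their number.

\subsection{Modeling of the protocol}
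Fix the Pauli errors on the links. A missing link counts as a Bell pair with a uniformly random Pauli error. The swaps measure products of $Z$ operators and products of $X$ operators, all of which commute. The joint distribution of the $Z$-type outcomes and the $Z$ values of the consumers' qubits would therefore be the same if every qubit were measured in the $Z$ basis. In that experiment, the two ends of an error-free link give the same bit. A $Z$-swap reveals its bits up to a common flip, and an $X$-swap reveals their parity. The same holds for the $X$-type outcomes, with the two swaps exchanged. We call these two classical problems the $Z$ \emph{sector} and the $X$ \emph{sector}.

Accordingly, in sector $\sigma$ we give each tile $v$ a binary linear code $\mathcal C_v$ on its legs:
\begin{itemize}
\item for a spider of colour $\sigma$, all bits are equal;
\item for a spider of the other colour, the bits have even parity;
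\item for a crossing, opposite legs carry equal bits.
\end{itemize}
An \emph{instance} consists of a hidden bit $x_e$ on each leg and a known offset vector $s_v$ for each tile. It \emph{violates} $v$ if $x|_v\notin s_v+\mathcal C_v$. Let $a,b\in\mathbb F_2^4$ be the bits on the legs of the two hubs. A \emph{decoder} sees $s$ and has to output $a+b$.

We often use the following \emph{elimination rule}. Suppose that some constraints, with all offsets zero, force a linear function of $x$ into a code $\mathcal C$. Then, for arbitrary offsets, the function lies in a known coset of $\mathcal C$ whenever these constraints hold. Indeed, two solutions differ by a solution with zero offsets. If there is no solution, we pick the coset arbitrarily.

Given a decoder for each sector, a set $S$ of tiles is \emph{harmful} if a decoder errs on some instance that violates only tiles of $S$. A superset of a harmful set is harmful. A random set $S$ is \emph{$\eta$-local stochastic} if $\Pr[T\subseteq S]\le\eta^{|T|}$ for every fixed set $T$. The next statement is proved in Section~\ref{sec:distill}.

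\begin{proposition}\label{prop:layout}
There is a constant $K_0\ge1$ with the following property. For any hub centres with $\|\alpha-\beta\|\ge20$, there is a layout of diameter $O(\|\alpha-\beta\|)$, with linear-time decoders, in which every $\eta$-local stochastic set is harmful with probability at most $K_0\eta$.
\end{proposition}

We let a tile \emph{own} the annuli and corridors of Step 2 inside its cell, the corridors leading to the cells on its east and north, and the links used in their circuits and trimmed paths. Each link of Step 2 has one owner. A tile is \emph{lost} if an annulus or corridor that it owns fails. It is \emph{hit} if an open link that it owns has an error.

\begin{lemma}\label{lem:reduction}
Suppose that both hubs are intact, that the paths of Step 3 have no error, and that the set of lost or hit tiles is not harmful. Then a Pauli correction computed from the swap outcomes turns the output of $\Pi_\ell$ into $\Phi^{\otimes\nu}$.
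\end{lemma}
\begin{proof}
Fix a sector. For a leg $e$ between tiles, let $x_e$ be the bit at the east or north end of its trimmed path. For a hub leg, let $x_e$ be the bit of the spoke qubit at $z_i$.

Consider a tile that is neither lost nor hit, and suppose that all outcomes are zero. A path carries one bit from end to end. A circuit of equality constraints forces the bits on its attached paths to be equal. A circuit of parity constraints forces their sum to vanish, since each circuit link is counted twice. Thus each circuit acts as its spider.

For a crossing, refer to Figure~\ref{fig:cross}. In the $Z$ sector, $f_3$ carries $x_W+x_S$, and the constraints at $g_2$ and $g_3$ give $x_N=x_S$ and $x_E=x_W$. In the $X$ sector, $g_1$ carries $x_N+x_E$, and the constraints at $f_1$ and $f_2$ give the same two equations. So the cell of every such tile $v$ enforces $\mathcal C_v$. For general outcomes, elimination gives offsets $s_v$ such that only lost or hit tiles are violated.

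The decoder therefore returns $a+b$. The bits of the consumers' qubits differ from $a$ and $b$ by known outcomes along the paths of Step 3. The two sectors thus determine, with certainty, the values of $Z\otimes Z$ and $X\otimes X$ on each of the four pairs. Each pair is a known Bell state, which Bob corrects to $\Phi$.
\end{proof}

\subsection{Probability of error}
Let $p>1/2$, and let $\xi\ge1$ be the mean cluster size of bond percolation with parameter $1-p$. We use two facts. First, two dual vertices at distance $n$ are joined by a dual path crossing only closed edges with probability at most $e^{-n/\xi}$ \cite[Ch.~6]{Grimmett}. Second, for an absolute constant $\kappa_0$,
\begin{equation}\label{eq:xi}
\xi\le K\big(p-\tfrac12\big)^{-\kappa_0};
\end{equation}
see \cite{Kesten81} and \cite[Ch.~11]{Grimmett}. When one of our annuli or corridors fails, such a dual path crosses it. Its endpoints are at distance at least $\ell$, and there are at most $K\ell^2$ choices for them. Hence
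\begin{equation}\label{eq:fail}
\Pr[\text{a given annulus or corridor fails}]\le K\ell^2e^{-\ell/\xi}.
\end{equation}

\begin{lemma}\label{lem:good}
For every $\ell\ge1$, there is a set of \emph{$\ell$-good} configurations $\omega$ of probability at least $1-K\ell^2e^{-\ell/(4\xi)}$. For each $\ell$-good $\omega$, we have $\nu\ge\lambda_{AB}$, and $\Pi_\ell$ outputs $\Phi^{\otimes\nu}$ with conditional probability at least $1-K\ell^2\eps$.
\end{lemma}
\begin{proof}
For nearby consumers, call $\omega$ good if none of the four annuli $A+(\Lambda_{(601+j)\ell}\setminus\Lambda_{(600+j)\ell})$, $0\le j\le3$, fails. A set of fewer than $\lambda_{AB}$ edges misses one of their circuits and some open path from $A$ to $B$. If that path leaves the box, we reroute it along the circuit between its first and last visits. So the set does not separate $A$ from $B$ inside the box, and $\nu=\lambda_{AB}$ by Menger's theorem. The protocol uses at most $K\ell^2$ links. Both bounds follow from \eqref{eq:fail} and a union bound.

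Now let $\|\alpha-\beta\|\ge20$, and let $L$ be the set of lost tiles. Tiles at distance at least two are lost according to disjoint sets of edges. Any set $T$ contains at least $|T|/4$ tiles with the same coordinates modulo two. By \eqref{eq:fail}, $L$ is therefore $\eta_L$-local stochastic with $\eta_L=K\ell^2e^{-\ell/(4\xi)}$. Given $\omega$, tiles are hit independently, each with probability at most $\eta_H=K\ell^2\eps$.

We need two observations.
\begin{itemize}
\item[(a)] The union of independent sets that are $\eta$- and $\eta'$-local stochastic is $(\eta+\eta')$-local stochastic. This follows by summing over the ways to split $T$ between them.
\item[(b)] If an increasing property has probability at most $1/2$ for the union of $n$ independent copies of a random set, then it has probability $q\le1/n$ for one copy. Indeed, $(1-q)^n\ge1/2$.
\end{itemize}
Put $t=1/(8K_0)$, and let $Y$ contain each tile independently with probability $t$. Call a fixed set $S$ \emph{risky} if $S\cup Y$ is harmful with probability more than $1/2$. This is an increasing property. Call $\omega$ good if both hubs are intact and $L$ is not risky.

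Suppose that $\eta_L\le t$, and let $L^*$ be the union of $\lfloor t/\eta_L\rfloor$ independent copies of $L$. By (a) and Proposition~\ref{prop:layout}, $L^*\cup Y$ is harmful with probability at most $2tK_0=1/4$. By Markov's inequality, $L^*$ is risky with probability at most $1/2$. By (b), $L$ is risky with probability at most $2\eta_L/t$. This bound is trivial if $\eta_L>t$. Adding \eqref{eq:fail} for the hubs proves the first claim.

Fix a good $\omega$, and suppose that $\eta_H\le t$. The union of $\lfloor t/\eta_H\rfloor$ independent copies of the set of hit tiles is stochastically dominated by $Y$. Apply (b) to the property that the union with $L$ is harmful. It shows that the set of lost or hit tiles is harmful with probability at most $2\eta_H/t$, which again is trivial if $\eta_H>t$. The paths of Step 3 contain an error with probability at most $K\ell^2\eps$. Lemma~\ref{lem:reduction} completes the proof.
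\end{proof}

\subsection{Choice of scale and $k$-hop communication}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\omega$ is known globally, run $\Pi_{\ell^*}$, where $\ell^*$ is the least $\ell$ for which $\omega$ is $\ell$-good. By Lemma~\ref{lem:good}, $\ell^*$ is almost surely finite, and
\begin{equation}
\E(\ell^*)^2=\sum_{\ell\ge0}(2\ell+1)\Pr[\ell^*>\ell]\le1+K\sum_{\ell\ge1}\ell^3e^{-\ell/(4\xi)}\le K\xi^4 .
\end{equation}
The protocol fails with probability at most $K\xi^4\eps$. By \eqref{eq:xi}, we can take $\kappa=4\kappa_0$.

For the local version, run $\Pi_\ell$ with $\ell=\lceil4\xi\ln(1/\eps)\rceil$, without testing whether $\omega$ is good. It fails with probability at most $K\ell^2\eps\le K\xi^2\eps\ln^2(1/\eps)$. The layout does not depend on $\omega$, so each helper only needs the link outcomes within $K\ell$ hops.

It remains to prove \eqref{eq:rate}. Let $\delta_\nu$ be the infidelity of the output with $\Phi^{\otimes\nu}$, conditioned on $\nu$. Then $\E\delta_\nu\le\delta$. Random bilateral Pauli operators make this state Bell diagonal, with entropy at most $h(\delta_\nu)+8\delta_\nu$. Hashing \cite{BDSW} distills at least $\nu-h(\delta_\nu)-8\delta_\nu$ ebits per copy. Since $\E\nu\ge C_{AB}-4\delta$, and $h$ is concave and increasing on $[0,1/2]$, averaging gives \eqref{eq:rate}.
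\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phase}]
For $p>1/2$, the infinite open cluster is unique \cite{Grimmett}, and it contains a given node with probability at least $(2p-1)/p$ \cite{Kesten80,DCT}. The Harris inequality gives $C_{AB}(p)\ge(2p-1)^2$. Appendix~\ref{app:upper} shows that
\begin{equation}\label{eq:upper}
R^*_{AB}(p,F)\le\big(1-h(\eps)\big)C_{AB}(p),\qquad R^*_{AB}(p,F)\le C_{AB}\big(p(2F-1)\big).
\end{equation}
The first bound and \eqref{eq:rate} give \eqref{eq:sharp}. Since $12\delta+h(\delta)\le14\sqrt\delta$, the rate \eqref{eq:rate} is at least $(2p-1)^2/2$ when $\eps\le c(p-\frac12)^{\kappa+4}$. This is the lower bound in \eqref{eq:Fc}.

For $p'\le1/2$, all clusters are almost surely finite \cite{Grimmett}, so $C_{AB}(p')$ tends to zero with the distance. Taking $p'=p(2F-1)$ in \eqref{eq:upper} proves the remaining claims.
\end{proof}

\subsection{Importance of two bases and of the consumer locations}\label{sec:nogo}
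Our protocol uses both swaps, and its layout depends on $B$ even far from Bob. The next two results show that neither feature can be dropped.

\begin{theorem}\label{thm:single}
If all swaps of a swap protocol are $Z$-swaps, then $R_{AB}\le4w^d$, where $d$ is the Manhattan distance between $A$ and $B$.
\end{theorem}

This holds for every choice of region and of groups, and with global knowledge of $\omega$. It also holds if the links are Werner states of unequal fidelities, all at most $F$, as after a fixed number of rounds of link-level distillation. It therefore proves the loss of distance independence that was observed in \cite{KG}.

\begin{theorem}\label{thm:oblivious}
Fix a finite part of the grid, a node $A$, a radius $r\ge0$ and $F<1$. Give every other node a default measurement on its own qubits, which is arbitrary and may depend on $A$ and $\omega$. Suppose that, for each $B$, every helper $v$ with $\|v-B\|>r$ performs its default measurement in the protocol for $A$ and $B$. Then
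\begin{equation}
\sum_{B\ne A}R_{AB}\le4N\big(1-\sqrt w\big)^{-4N},\qquad N=(2r+1)^2 .
\end{equation}
\end{theorem}

The bound does not depend on the size of the grid. For $F=1$ and $p>1/2$, swapping all heralded links at every helper has $r=0$, and the sum grows in proportion to the number of nodes of a square grid.

\section{Multi-site distillation in grid networks}\label{sec:distill}
We now prove Proposition~\ref{prop:layout}. A square patch of spiders of one colour corrects errors in one sector and accumulates them in the other. We insert such patches on every leg, and repeat with alternating colours. Throughout, $m=37$.

\subsection{Refinement of a layout}
The \emph{refinement of colour $\tau$} turns a coarse layout into a fine one as follows.

\emph{Legs.} A leg $e=\{u,v\}$ becomes the \emph{patch} $P_e=m(u+v)+[0,m)^2$. All its sites are spiders of colour $\tau$, and all its internal edges are legs. The $m$ lines of sites parallel to $e$ are its \emph{tracks}, numbered $0,\dots,m-1$. Each track has one more leg at each end.

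\emph{Tiles.} A tile $v$ becomes the \emph{core} $2mv+[0,m)^2$. For each $i$, the diagonal site $2mv+(i,i)$ is a copy of $v$. Each leg of this copy continues as a straight wire to track $i$ of the corresponding patch. Where two of these wires meet, we put a crossing. \emph{Strand} $i$ of $v$ consists of copy $i$, its wires, and track $i$ of each adjacent patch. A site lies on at most two strands of $v$.

\emph{Hubs.} Take the centre of a coarse hub as the origin. The hub becomes the square $[-2m,3m)^2$, which has a patch outside the middle of each side. The centre of the fine hub may be any prescribed point of $[0,2m)^2$. We place four disjoint \emph{bars} on the segments $\{-2m\}\times[0,2m)$ and $\{3m-1\}\times[0,2m)$, and on their reflections in the diagonal. A bar is a chain of spiders of colour $\tau$, and its first $m$ sites are joined to the tracks of the adjacent patch. Each leg of the fine hub continues as a straight wire to the bar that it faces, and keeps the number of the corresponding coarse leg. The square and its four patches form the \emph{hub zone}.

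The result is again a layout. We mark coarse quantities with an overline.

\begin{lemma}\label{lem:step}
In each sector, there are maps $s\mapsto\bar s$ on offsets and $S\mapsto\bar S$ on sets of tiles with the following properties, where $K_1=(5m^2)^4$.
\begin{itemize}
\item[(i)] Suppose that $(x,s)$ violates only tiles of $S$, and that $S$ misses both hub zones. Then there is an $\bar x$ such that $(\bar x,\bar s)$ violates only tiles of $\bar S$, and $(a+b)+(\bar a+\bar b)$ is a fixed function of $s$.
\item[(ii)] Let $S$ be $\eta$-local stochastic, with $\eta\le1$. Then $\bar S$ is $K_1\eta^2$-local stochastic in sector $\tau$, and $K_1\eta$-local stochastic in the other sector.
\end{itemize}
Both functions of $s$ can be computed in linear time.
\end{lemma}
\begin{proof}
\emph{Sector $\tau$.} Here the patches and bars impose equality. Let $U_v$ be the core of $v$ together with its adjacent patches, and put
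\[
\bar S=\{v:\ |S\cap U_v|\ge4\}.
\]
For each patch, the decoder chooses bits $y_e$ on the legs of its sites so as to violate as few of these sites as possible, given $s$.

Suppose that $|S\cap P_e|\le3$. Then $y_e$ violates at most three sites, since $x$ is a candidate. Call a site \emph{clean} if neither $x$ nor $y_e$ violates it, and call a line clean if all its sites are clean. At a clean site, $x+y_e$ is constant on the legs. At most six sites are not clean, so some track and some line perpendicular to the tracks are clean. Hence $x+y_e$ takes one common value on all clean tracks, including their end legs. We define $\bar x_e$ to be this value. If $|S\cap P_e|>3$, we put $\bar x_e=0$.

Now consider a coarse tile $v$ and an index $i$. If copy $i$ and its wires are not violated, elimination gives a coset of $\mathcal C_v$ that contains the bits at the ends of these wires. Adding the corresponding bits of the $y_e$ gives a coset $\Gamma_i$ that depends only on $s$. If track $i$ is also clean in every adjacent patch, then $\bar x|_v\in\Gamma_i$. The decoder takes $\bar s_v$ from the most frequent coset among $\Gamma_0,\dots,\Gamma_{m-1}$.

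If $v\notin\bar S$, the at most three sites of $S\cap U_v$ spoil at most six strands. The violations of the at most four assignments $y_e$ spoil at most twelve more. At least $37-18=19$ of the cosets are therefore correct, and $v$ is not violated.

In a hub zone, $x$ violates nothing, so all tracks are clean. A wire and a bar connect each leg of the fine hub to track $0$ of a patch $P_e$. Its bit therefore differs from $\bar x_e$ by a function of $s$. This proves (i).

If $T\subseteq\bar S$, we can choose four sites of $S$ in $U_v$ for each $v\in T$. Each site lies in at most two of the sets $U_v$, so at least $2|T|$ distinct sites are chosen. Since $|U_v|\le5m^2$, there are at most $K_1^{|T|}$ choices. Thus $\Pr[T\subseteq\bar S]\le(K_1\eta^2)^{|T|}$.

\emph{The other sector.} Here the patches and bars impose parity. Define $\bar x_e$ as the sum of the $m$ bits on the end legs at the west or south side of $P_e$. Let $U'_v$ be the core of $v$ together with the patches on its west and south legs, and put $\bar S=\{v:S\cap U'_v\ne\emptyset\}$.

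Suppose that all offsets are zero and that nothing in $U'_v$ is violated. Adding the constraints of a patch shows that the sums at its two ends agree. On each strand, the bits leaving the core form a word of $\mathcal C_v$. Adding these $m$ words gives $\bar x|_v\in\mathcal C_v$. In a hub zone, adding the constraints of a wire, a bar and a patch shows in the same way that the bit on a hub leg equals $\bar x_e$. Elimination now gives (i) for general offsets.

The sets $U'_v$ are disjoint and have at most $3m^2$ sites, so $\Pr[T\subseteq\bar S]\le(3m^2\eta)^{|T|}$. This proves (ii). In both sectors, each computation involves a bounded number of sites.
\end{proof}

\subsection{Alternating the two colours}
\begin{proof}[Proof of Proposition~\ref{prop:layout}]
Put $\alpha_j=\lfloor\alpha/(2m)^j\rfloor$ and $\beta_j=\lfloor\beta/(2m)^j\rfloor$, coordinate by coordinate. Let $J$ be the largest $j$ with $\|\alpha_j-\beta_j\|\ge20$. It exists because the distance is eventually at most one, and maximality gives $\|\alpha_J-\beta_J\|<40m$.

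The layout $\mathcal N_J$ has hubs at $\alpha_J$ and $\beta_J$. Their legs are joined in pairs by four disjoint chains of wires, and are numbered accordingly. The hubs are far enough apart for this, and up to translation there are boundedly many cases, so $\mathcal N_J$ has bounded size. For $j=J-1,\dots,0$, let $\mathcal N_j$ be the refinement of $\mathcal N_{j+1}$ with hub centres $\alpha_j$ and $\beta_j$, of colour $Z$ for even $j$ and $X$ for odd $j$. These centres are allowed, since $\alpha_j\in2m\alpha_{j+1}+[0,2m)^2$, and likewise for $\beta_j$. The required layout is $\mathcal N_0$. Its diameter is $O((2m)^J)=O(\|\alpha-\beta\|)$.

In each sector, the decoder applies Lemma~\ref{lem:step} $J$ times, and then reads $a+b$ from the offsets along the four chains of $\mathcal N_J$. The sizes of the layouts decrease geometrically, so the running time is linear. Given a set $S_0$ of tiles of $\mathcal N_0$, put $S_{j+1}=\overline{S_j}$. By part (i), the decoder is correct on every instance that violates only tiles of $S_0$, provided that $S_J$ is empty and each $S_j$ with $j<J$ misses the hub zones of $\mathcal N_j$. These conditions involve a bounded number of tiles at each level.

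Let $S_0$ be $\eta$-local stochastic, with $\eta\le1/(2K_1^3)$. By part (ii), $S_j$ is $\eta_j$-local stochastic, where $\eta_0=\eta$ and the steps alternate between $\eta_{j+1}=K_1\eta_j^2$ and $\eta_{j+1}=K_1\eta_j$. In either order,
\begin{equation}
\eta_{j+2}\le K_1^3\eta_j^2 .
\end{equation}
By induction, $\eta_{2i}\le2^{-i}\eta$ and $\eta_{2i+1}\le K_12^{-i}\eta$. A union bound over the levels and the two sectors shows that $S_0$ is harmful with probability at most $K\sum_j\eta_j\le K\eta$. For larger $\eta$, the claim is trivial once $K_0\ge2K_1^3$.
\end{proof}

\section{Conclusion}
In this work, we have determined the link probabilities at which a square grid with Werner links supports a distance-independent rate for some fidelity below one. They are the same as for perfect links, and the optimal rate falls short of the noiseless min-cut value by $\Theta(\eps\log(1/\eps))$ at every distance. GHZ swaps suffice, provided that both bases are used and that their arrangement depends on the positions of the consumers.

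We have not optimized the constants, and the infidelity that our proof tolerates is far too small for practical use. Finding $F_c(p)$, or only the exponent with which $1-F_c(p)$ vanishes at $p=1/2$, remains open. It would also be interesting to know whether every $p>1/2$ can be reached when each helper sees only its own four links.

\appendices
\section{Upper bounds on the rate}\label{app:upper}
Both bounds in \eqref{eq:upper} follow from standard arguments; see \cite{Pirandola} for the cut bound. Fix $\omega$. By Menger's theorem, the finitely many participating nodes can be divided into a side containing $A$ and a side containing $B$, with at most $\lambda_{AB}$ open links between them. The relative entropy of entanglement of $\rho_F$ is $1-h(\eps)$ \cite{VPRK}. This measure is subadditive, convex and nonincreasing under LOCC, and it bounds the distillable entanglement \cite{Horodecki}. Applying it across the cut and averaging over $\omega$ gives the first bound.

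For the second bound, write $\rho_F=(2F-1)\Phi+(2-2F)\rho_{1/2}$, where $\rho_{1/2}$ is separable. A network with perfect links, heralded with probability $p(2F-1)$, can thus prepare the noisy network by LOCC. The first bound at $F=1$ applies to it.

\section{Swapping in a single basis}\label{app:single}
\begin{proof}[Proof of Theorem~\ref{thm:single}]
Fix $\omega$. A discarded helper qubit counts as a group of size one whose outcome is forgotten. Form a graph whose vertices are the groups and the individual qubits of the consumers, and whose edges are the open links. The final state, with its outcomes, is a tensor product over the components of this graph. A component that reaches both consumers has at least $d$ links. So, with probability at least $1-w^d$, one of its links is in the state $I/4$.

Condition on which links are in the state $I/4$, and suppose that the component contains one. That link is invariant under conjugation by $Z$ on either qubit. Every link is invariant under conjugation by $Z\otimes Z$, and $Z_iZ_j$ acts as a sign on each basis vector of a $Z$-swap. We can therefore move a $Z$ along the component, from that link to any consumer qubit, without changing the unnormalized state for any outcome. The consumers' state in the component is then invariant under $Z$ on each qubit. Hence it is diagonal and separable.

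In every case, the entanglement of formation of a component is at most the number of Alice's qubits in it. This measure is convex and subadditive, and it bounds the distillable entanglement \cite{BDSW}. Alice has at most four qubits, so $R_{AB}\le4w^d$.
\end{proof}

\section{Helpers that ignore the position of Bob}\label{app:oblivious}
\begin{proof}[Proof of Theorem~\ref{thm:oblivious}]
We use the squashed entanglement $E_{\rm sq}$. It is convex and nonincreasing under LOCC, it bounds the distillable entanglement, and it is at most the number of Alice's qubits \cite{CW}. It is also monogamous \cite{KW}:
\[
\textstyle\sum_iE_{\rm sq}(A:Q_i)\le E_{\rm sq}(A:Q_1Q_2\cdots).
\]
By convexity, it suffices to bound the sum of the squashed entanglements for fixed $\omega$.

Restrict $B$ to one of the $N$ residue classes modulo $2r+1$. The boxes $Q_B=B+\Lambda_r$ are then disjoint. At most one of them contains $A$, and that choice of $B$ contributes at most $4$. Let $\mathcal Q$ be the family of the other boxes.

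A Werner link is a Bell pair in which each half is independently replaced by $I/2$ with probability $1-\sqrt w$. A box holds at most $4N$ qubits. Its noise can therefore be written as $\gamma\Delta+(1-\gamma)\mathcal M_Q$, where $\gamma=(1-\sqrt w)^{4N}$, the channel $\Delta$ replaces all its qubits by $I/2$, and $\mathcal M_Q$ is a channel. Let $\varrho$ be the state obtained from perfect pairs by applying $\mathcal M_Q$ to each $Q\in\mathcal Q$ and the usual noise elsewhere. The true state arises from $\varrho$ by applying $\Delta$ to a random subfamily $T\subseteq\mathcal Q$, which contains each box independently with probability $\gamma$.

For $U\subseteq\mathcal Q$, perform the default measurements on $\varrho$ at all nodes other than $A$ that lie outside the boxes of $U$. For $Q\in U$, let $e_Q(U)$ be the value of $E_{\rm sq}(A:Q)$ in the resulting state, averaged over the outcomes. Monogamy gives
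\begin{equation}\label{eq:mono}
\sum_{Q\in U}e_Q(U)\le4 .
\end{equation}

Now let Bob be at the centre of $Q\in\mathcal Q$. If $Q\in T$, he has no entanglement with Alice. Otherwise, the outcomes in the boxes of $T$ are independent of everything else, and these boxes may be traced out. The operations inside $Q$ cannot increase its entanglement with Alice, which is thus at most $e_Q(T\cup\{Q\})$ on average. By convexity, the contribution of this $B$ is at most
\begin{equation}
\E_T\big[\mathbf 1_{Q\notin T}\,e_Q(T\cup\{Q\})\big]=\frac{1-\gamma}{\gamma}\,\E_T\big[\mathbf 1_{Q\in T}\,e_Q(T)\big].
\end{equation}
By \eqref{eq:mono}, the sum over $Q$ is at most $4(1-\gamma)/\gamma$. Each residue class therefore contributes at most $4/\gamma$, which proves the theorem.
\end{proof}

\end{document}
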